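# The optimal systolic inequality for translation surfaces of genus two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Judge and Parlier that every translation surface of genus two satisfies
$$\frac{\mathrm{sys}^2}{\mathrm{area}}\le \frac{16}{\sqrt3\,(5+3\sqrt{13})}=0.58404\ldots,$$
with a unique extremal surface. More generally, we prove a systolic inequality for translation surfaces of any genus $g\ge2$ with at most two zeros, and we characterize the cases of equality. The inequality is sharp for every even $g$ and asymptotically sharp for odd $g$. It also holds for the homological systole.

## 1. Introduction

A translation surface is a closed Riemann surface $X$ with a nonzero holomorphic 1-form $\omega$ and the flat metric $|\omega|$. Let $\mathrm{sys}$, $\mathrm{sys}_h$ and $\mathrm{sys}_\omega$ be the least lengths of a closed curve $\gamma$ that is, respectively, non-contractible, nonzero in homology, or of nonzero period $\int_\gamma\omega$. Then
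$$\mathrm{sys}\le \mathrm{sys}_h\le \mathrm{sys}_\omega .$$
The *systolic ratio* is $\mathrm{sys}^2/\mathrm{area}$.

Let $H$ be the hexagon with all angles $2\pi/3$ whose sides are alternately $1$ and $\rho=(\sqrt{13}-1)/2$. Its short diagonals have length $2$, and its area is
$$A=\frac{\sqrt3\,(5+3\sqrt{13})}{8}=3.42440\ldots$$
Gluing each side of $H$ by translation to the corresponding side of $-H$ gives a genus two surface $X_H$ with two simple zeros.

### Previous results

The maximal systolic ratio of translation surfaces of a given genus was known only in genus one; see [CHMW, BMM].

Judge and Parlier [JP] and Boissy and Geninska [BG] found the maximum for surfaces with one zero. In genus two this is $0.3849\ldots$, while $X_H$ has ratio
$$\frac{2(\sqrt{13}-3)^2}{\sqrt3\,\bigl(1-\frac34(\sqrt{13}-3)^2\bigr)}=\frac2A=0.58404\ldots$$
Judge and Parlier conjectured that $X_H$ is the unique maximizer in genus two [JP, Conjecture 1.2].

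Columbus, Herrlich, Muetzel and Weitze-Schmithüsen [CHMW] tested the conjecture on square-tiled surfaces with up to 67 squares. They also proved the upper bound $4/(\pi(k+1))$ for surfaces with a zero of order $k$. This gives $4/(\pi g)$ over all genus $g$ surfaces with two zeros, and $2/\pi=0.6366\ldots$ in genus two. To my knowledge these were the best bounds available.

Without a restriction on the number of zeros, no bound of order $1/g$ holds [BMM]. The true order is then $(\log g)^2/g$, the lower bound being due to Dozier [D].

### New results

**Theorem A (the Judge–Parlier conjecture).** *Every translation surface of genus two satisfies $\mathrm{sys}^2/\mathrm{area}\le 2/A$. Equality holds exactly for $X_H$, up to scaling and rotation. The same is true with $\mathrm{sys}_h$ in place of $\mathrm{sys}$.*

A genus two surface has at most two zeros, so Theorem A is the case $g=2$ of the next theorem. All tilings in this paper are edge-to-edge.

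**Theorem B.** *Let $X$ be a translation surface of genus $g\geq2$ with at most two zeros. Then*
$$\frac{\mathrm{sys}_\omega(X)^2}{\mathrm{area}(X)}\le\frac{4}{gA}.$$

1. *Equality holds if and only if $X$ has two zeros and, after scaling, is tiled by copies of $H$ whose vertices lie alternately at the two zeros. In that case $\mathrm{sys}=\mathrm{sys}_h=\mathrm{sys}_\omega$.*
2. *Such surfaces exist if and only if $g$ is even, and they lie in the stratum $\mathcal H(g-1,g-1)$. For $g=2$ the only one is $X_H$, up to scaling and rotation.*
3. *For odd $g$, some surface in $\mathcal H(g-1,g-1)$ has systolic ratio at least $4/((g-1)A+6)$.*

The core of the proof is a packing theorem for points of two colours. Let $X$ be a closed oriented flat surface with cone angles at least $2\pi$. Let $V$ be a finite nonempty set containing all cone points, each point of $V$ being coloured black or white. A *saddle connection* is a geodesic segment with endpoints in $V$ and no point of $V$ in its interior. Call $(X,V)$ *admissible* if

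* every saddle connection has length at least $1$, and
* every saddle connection whose endpoints have the same colour has length at least $2$.

**Theorem C.** *If $(X,V)$ is admissible and $\Theta$ is the sum of the cone angles at the points of $V$, then*
$$\mathrm{area}(X)\ge \frac{A}{4\pi}\,\Theta .$$
*Equality holds if and only if the saddle connections of length less than $2$ cut $X$ into copies of $H$ and $V$ is the set of their vertices.*

To prove Theorem C we cut $X$ along the saddle connections of length less than $2$ and estimate the area of each face. The inequality can fail for a quadrilateral face, for example the trapezoid with sides $2,1,\frac32,1$. We show that an adjacent face always makes up the deficit. To deduce Theorem B, we move the two zeros apart, keeping the area fixed, until the surface is admissible.

Estimating area by discs about the vertices follows the packing arguments of Fejes Tóth, which were applied to this problem in [JP]. Cutting along short saddle connections and applying Gauss–Bonnet is also used in [BDMM], to find short homology bases. The motion of the zeros is the standard rel deformation [BSW].

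All decimals below are exact or are rounded values of explicit elementary expressions.

## 2. The graph of short saddle connections

In §§2–5, $(X,V)$ is admissible. The universal cover $\widetilde X$ is CAT(0), so geodesics between its points are unique [BH]. Let $\widetilde V$ be the preimage of $V$.

An *edge* is a saddle connection of length less than $2$. Its endpoints have different colours. A geodesic between points of $\widetilde V$ is a chain of saddle connections. Hence two distinct points of $\widetilde V$ at distance less than $2$ are joined by an edge.

Edges have disjoint interiors in $\widetilde X$. Indeed, suppose that distinct edges $uv$ and $u'v'$ share an interior point, with $u,u'$ black. Uniqueness of geodesics gives $u\ne u'$ and $v\ne v'$, and then
$$4\le |uu'|+|vv'|\le |uv|+|u'v'|<4.$$
So the edges form a finite bipartite graph $\Gamma$ embedded in $X$, with vertex set $V$.

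A *corner* is the sector between two consecutive edges at a vertex. We write $a,b\in[1,2)$ for the lengths of these edges and $\alpha$ for the angle. If $\alpha<\pi$, put
$$c=\sqrt{a^2+b^2-2ab\cos\alpha}.$$
The Euclidean triangle with sides $a,b,c$ is the *ear* of the corner.

**Lemma 1.** *If $\alpha<\pi$ then $c\ge2$. In particular, every corner has $\alpha>\pi/3$.*

*Proof.* A ray from the vertex into the open corner meets no point of $V$ at distance less than $2$. If $c<2$, the ear therefore maps locally isometrically into $X$, meeting $V$ only at its vertices. Its third side is then an edge with endpoints of the same colour, which is impossible. So $c\geq2$, and $c$ is strictly the longest side of the ear. ∎

A *face* $F$ is a component of $X\setminus\Gamma$. Let $n$ be its number of corners, which is also its number of sides counted with multiplicity. Let $\Theta_F$ be the sum of its corner angles and of the cone angles at the isolated vertices that it surrounds. Then $\sum_F\Theta_F=\Theta$, and Gauss–Bonnet gives
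$$\Theta_F=\pi\,(n-2\chi(F)).\tag{1}$$

If $F$ is a disc, then $n$ is even and $n\ge4$. If in addition all its angles are less than $\pi$, its completion is a convex Euclidean polygon. In that case **every diagonal has length at least $2$**, since it is a saddle connection and not an edge.

Two unit discs in the plane with centres at distance $t\le 2$ overlap in area
$$\ell(t)=2\arccos(t/2)-\tfrac t2\sqrt{4-t^2}.$$
Since $\ell'(t)=-\sqrt{4-t^2}$, the function $\ell$ is decreasing and convex. We use the following values.

| $t$ | $1$ | $1.5$ | $1.6$ | $\sqrt3$ | $1.92$ |
|---|---|---|---|---|---|
| $\ell(t)$ | $1.22837$ | $0.45331$ | $0.32700$ | $0.18117$ | $0.02999$ |

**Lemma 2.** *Every face satisfies*
$$\mathrm{area}(F)\ge\tfrac12\Theta_F-\tfrac12\sum_{\text{sides }e}\ell(|e|).$$

*Proof.* Work in $\widetilde X$. In a corner at $v$, take the open sector of radius $1$, with polar coordinates $0<r<1$, $0<t<\alpha$. Remove the half-cap $\{t<\pi/2,\ r\cos t\ge a/2\}$ and the analogous half-cap along the other edge. The remaining set $K$ is star-shaped about $v$ and has area at least $\alpha/2-(\ell(a)+\ell(b))/4$.

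We claim that $v$ is the unique nearest point of $\widetilde V$ to each $z\in K$. Suppose $u\in\widetilde V\setminus\{v\}$ and $|zu|\le|zv|=r$. Then $vu$ is an edge. By the CAT(0) law of cosines, the angle $t$ between $vz$ and $vu$ satisfies $r\cos t\ge|vu|/2$, so $t<\pi/3$. By Lemma 1, $vu$ bounds our corner and $t$ is measured inside it. So $z$ was removed, a contradiction.

Next, $K$ meets no edge. It misses the edges at $v$ by uniqueness of geodesics. Suppose $z\in K$ lies on another edge $uu'$, where $u$ has the colour of $v$. Then $|uv|\le|uz|+|zu'|<2$, which is impossible.

At an isolated vertex the same arguments apply to the whole punctured unit disc. All these sets therefore project injectively to disjoint subsets of the corresponding faces. Each side of $F$ belongs to two corners of $F$, and the lemma follows. ∎

Put
$$\lambda=\frac A{4\pi},\qquad \mu=2-4\lambda\approx0.909978,\qquad\delta=0.018.$$
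Call an edge *long* if its length exceeds $1.92$. Define
$$E(F)=\mathrm{area}(F)-\lambda\Theta_F-\delta\cdot\#\{\text{long sides of }F\}.$$

Let $f=\max(\ell,\,0.066)$. This function is convex and nonincreasing, and $f\ge\ell+2\delta$ on long edges. Convexity also gives
$$f(t)\le f(1)-1.16\,(t-1)\qquad(1\le t\le2).\tag{2}$$
For a corner put $S=f(a)+f(b)$. Lemma 2 gives
$$4E(F)\ge\mu\Theta_F-\sum_{\text{corners of }F}S.\tag{3}$$

## 3. Two estimates at a corner

For $\pi/2\le\alpha\le\pi$ put
$$\beta(\alpha)=\cos\alpha+\sqrt{3+\cos^2\alpha}\in[1,\sqrt3],\qquad \Lambda(\alpha)=\ell(1)+\ell(\beta(\alpha)).$$
A triangle with sides $1$ and $\beta(\alpha)$ enclosing the angle $\alpha$ has third side $2$. Let $T_1$ and $T_2$ be the tangent lines to $\Lambda$ at $7\pi/10$ and $4\pi/5$:
$$T_1(\alpha)\approx2.05756+0.86099\,(\alpha-\tfrac{7\pi}{10}),\qquad T_2(\alpha)\approx2.28211+0.56571\,(\alpha-\tfrac{4\pi}5).$$

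| $\alpha$ | $\arccos\frac14$ | $\arccos(-\frac5{16})$ | $2\pi/3$ | $3\pi/4$ | $\pi$ |
|---|---|---|---|---|---|
| $T_1(\alpha)$ | $1.29903$ | $1.79023$ | $1.96740$ | $2.19280$ | $2.86902$ |

**Lemma 3.** *Every corner satisfies $S\le T_1(\alpha)$ and $S\le T_2(\alpha)$. If $\alpha\ge\pi$, or if $\alpha<\pi$ and $c\ge5/2$, then $S\le T_1(\alpha)-0.4$.*

*Proof.* We have
$$\Lambda'(\alpha)=\beta\sqrt{4-\beta^2}\cdot\frac{\sin\alpha}{\sqrt{3+\cos^2\alpha}}.$$
On the interval where $\beta\le\sqrt2$, which contains both points of tangency, both factors decrease with $\alpha$. Where $\beta\ge\sqrt2$ we have $\cos^2\alpha\le1/8$, so $\Lambda'\ge\sqrt3\cdot\sqrt7/5>0.91$. Thus $\Lambda'$ is at least the slope of $T_i$ to the left of the point of tangency, and at most that slope to the right. Hence $\Lambda\le T_i$ on $[\pi/2,\pi]$ for $i=1,2$.

If $\alpha\ge\pi$, then $S\le\Lambda(\pi)<2.457$, and all the assertions follow.

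Suppose $\alpha<\pi$ and $a\le b$. We prove the inequalities for all Euclidean triangles with $a,b\in[1,2]$ and $c\ge2$. Replacing $(a,b)$ by $(a-u,b+u)$, with $u\geq 0$ and $\alpha$ fixed, decreases neither $S$ nor $c$. So we may assume that $a=1$ or $b=2$. Since $T_1$ and $T_2$ are increasing, we may then decrease $\alpha$ until $c=2$ for the first assertion, or until $c=5/2$ for the second.

*Case 1: $a=1$, $c=2$, $b\le\sqrt3$.* Here $S=\Lambda(\alpha)$, and we are done.

In the other cases with $c=2$ we have $\alpha\le\pi/2$, where $T_1\le T_2$. So only $T_1$ remains to be considered.

*Case 2: $a=1$, and either $c=2$, $b\in[\sqrt3,2]$, or $c=5/2$, $b\in[3/2,2]$.* The derivative of $\cos\alpha=(b^2+1-c^2)/(2b)$ with respect to $b$ is at least $7/8$. Comparing with $b=2$ and using the table, we get
$$T_1(\alpha)\ge1.299+0.75(2-b)\quad(c=2),$$
$$T_1(\alpha)-0.4\ge1.39+0.75(2-b)\quad(c=\tfrac52).$$
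The function $S$ is convex in $b$. At $b=2,\sqrt3,\frac32$ it is less than $1.295$, $1.41$, $1.682$ respectively. So $S$ lies below these linear functions at the endpoints of the relevant intervals, and hence throughout.

*Case 3: $b=2$.* Now $\cos\alpha=(a^2+4-c^2)/(4a)$ lies in $[-\frac12,\frac12]$, and its derivative with respect to $a$ lies in $[0,\frac{13}{16}]$. So $|d\alpha/da|<1$. Compared with its value at $a=1$, the number $T_1(\alpha)$ drops by at most $a-1$. By (2), $S$ drops by at least $1.16(a-1)$. The claim follows from Case 2. ∎

**Lemma 4.** *Consider a corner with $\alpha<\pi$, and put $x=\cos\alpha$.*

1. *We have $ab\ge x+\sqrt{3+x^2}$. If $a,b\le L\le2$, then also*
$$ab\ge m_L(x):=L^2x+L\sqrt{4-L^2+L^2x^2}.$$
2. *We have $ab\sin\alpha\ge\pi-\alpha$.*
3. *If $0\le t\le\pi/2$ and $\alpha\le\pi-t$, then*
$$ab\sin\alpha\ge w(t):=\sin t\,\bigl(\sqrt{3+\cos^2t}-\cos t\bigr).$$

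*Proof.* Put $m=ab$, so that $4\le(a-b)^2+2m(1-x)$. Substituting $|a-b|\le m-1$, or $|a-b|\le L-m/L$, and solving the quadratic inequality gives part 1.

With $y=\cos t\in[0,1]$,
$$w'(t)=1+2y\left(\frac{1+y^2}{\sqrt{3+y^2}}-y\right)\ge1 .$$
So $w$ is increasing, and $t\le w(t)\le w(\pi/2)=\sqrt3$. If $\alpha\ge\pi/2$, part 1 gives $ab\sin\alpha\ge w(\pi-\alpha)$, and parts 2 and 3 follow.

If $\alpha\le\pi/2$, then $0\le x\le\frac12$ and $\pi-\alpha\le\frac\pi2+\frac\pi3x$. It suffices to show that
$$ab\sin\alpha\ge\max\left(\sqrt3,\ \tfrac\pi2+\tfrac\pi3x\right).$$
For $x\le\frac14$, part 1 gives $ab\sin\alpha\ge(\sqrt3+x)(1-x^2)\ge\sqrt3+\frac x2$, which is enough. For $x\ge\frac14$, part 1 with $L=2$ gives $ab\sin\alpha\ge8x\sqrt{1-x^2}$. This function is concave and exceeds the required bound at $x=\frac14$ and at $x=\frac12$. ∎

## 4. Quadrilateral faces

We first record some plane geometry. For a convex polygon with counterclockwise vertices $v_j$, put
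$$e_j=v_{j+1}-v_j,\qquad d_j=v_{j+2}-v_j.$$
The quadrilateral $v_jv_{j+1}v_{j+2}v_{j+3}$ has diagonals $d_j$ and $d_{j+1}$. Let $Q_j$ be its area, and let $\theta_j\in(0,\pi)$ be the angle from $d_j$ to $d_{j+1}$. Then
$$\begin{aligned}2|d_j||d_{j+1}|\sin\theta_j&=4Q_j,\\ 2|d_j||d_{j+1}|\cos\theta_j&=W_j:=|v_{j+3}-v_j|^2+|e_{j+1}|^2-|e_j|^2-|e_{j+2}|^2.\end{aligned}\tag{4}$$

In a hexagon, let $\xi_j$ be the angle at $v_j$ of the triangle $v_jv_{j+2}v_{j+4}$. Then
$$\theta_j+\theta_{j+1}=\pi-\xi_{j+2},\qquad\theta_1+\theta_4=\xi_1+\xi_4.\tag{5}$$
The first identity computes the angle from $d_j$ to $d_{j+2}$. The second follows from $\theta_1=\angle v_3v_1v_4+\angle v_1v_4v_2$ and the analogous formula for $\theta_4$.

**Lemma 5.** *Suppose that a convex hexagon has all $|d_j|\ge2$, and that*
$$|d_1|,|d_2|,|d_4|,|d_5|\le\tfrac52,\qquad\theta_1,\theta_4\in[40^\circ,90^\circ],\qquad Q_1,Q_4\le2.$$
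*Then*
$$\arcsin(Q_1/2)+\arcsin(Q_4/2)\ge2\pi/3,$$
*and equality forces all $|d_j|=2$.*

*Proof.* Put $m_1=|d_1||d_5|/4$ and $m_4=|d_2||d_4|/4$. Both are at least $1$.

Let $u,v\in[2,\frac52]$ be the sides enclosing $\xi_j$, for $j=1$ or $4$. Then $\cos\xi_j\le(u^2+v^2-4)/(2uv)\le0.68$, so $\xi_j>\pi/4$. Since $|u-v|\le2(m_j-1)$, the law of cosines gives
$$4\le4(m_j-1)^2+8m_j(1-\cos\xi_j),$$
that is, $m_j\ge2\cos\xi_j$. By concavity of $\log(2\cos\xi)$ on $[\pi/4,\pi/3]$,
$$\log m_j\ge1.3\,(\pi/3-\xi_j).$$
This inequality is trivial when $\xi_j\ge\pi/3$.

Put $\hat\theta_j=\arcsin(Q_j/2)$, so that $\hat\theta_j\ge\theta_j$. Using (4), (5) and $\cot40^\circ<1.2$, we get
$$\log(m_1m_4)=\log\frac{\sin\hat\theta_1\sin\hat\theta_4}{\sin\theta_1\sin\theta_4}\le1.2\,(\hat\theta_1+\hat\theta_4-\xi_1-\xi_4).$$

Suppose $\hat\theta_1+\hat\theta_4\le2\pi/3$. Then $\log(m_1m_4)\le\frac{12}{13}\log(m_1m_4)$, so $m_1=m_4=1$. It follows that $\xi_1,\xi_4\ge\pi/3$ and $\hat\theta_1+\hat\theta_4=\xi_1+\xi_4$. So this sum equals $2\pi/3$, and both triangles are equilateral with side $2$. ∎

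A *quadrilateral face* is a disc face with $n=4$. Its angles exceed $\pi/3$ and sum to $2\pi$, so it is convex. For such a face, $\lambda\Theta_F=A/2=1.71220\ldots$

**Proposition 6.**

1. *A quadrilateral face has area greater than $A/2-\delta$. If it has no long side, its area is greater than $A/2$.*
2. *If it has at least two long sides, its area is greater than $A/2+4\delta$.*
3. *If the faces on both sides of a long edge are quadrilaterals, then at least one of them has area at least $\sqrt3$, which exceeds $A/2+\delta$.*

*Proof.* **1.** Choose opposite corners with angles $\alpha\le\alpha'$ and $\alpha+\alpha'\le\pi$. Their ears tile the face. Put $x=\cos\alpha\in[0,\frac12]$, and suppose that all sides are at most $L$. Apply Lemma 4(1) to the first ear, and Lemma 4(3) with $t=\alpha$ to the second. The area is at least each of
$$G(x)=\sqrt{(1-x^2)(3+x^2)},\qquad G_L(x)=\tfrac12\sqrt{1-x^2}\,\Bigl[m_L(x)+\sqrt{3+x^2}-x\Bigr].$$

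The function $G$ is decreasing. Take $(L,x_0)=(2,\frac14)$ or $(1.92,\,0.18)$. On $[x_0,\frac12]$ the bracket has derivative greater than $4.5$, since $m_L$ is convex and $m_L'(x_0)>5.5$. Its value there is less than $5.4$. The logarithmic derivative of $\sqrt{1-x^2}$ is at least $-\frac23$. So $G_L$ is increasing on $[x_0,\frac12]$, and the area is at least $\min(G(x_0),G_L(x_0))$. Finally,
$$G(\tfrac14)=G_2(\tfrac14)=\tfrac{7\sqrt{15}}{16}>1.6944>A/2-\delta,$$
$$G(0.18)>1.7129>A/2,\qquad G_{1.92}(0.18)>1.715>A/2.$$

**2.** By Lemma 2 the area is at least $\pi-\ell(1)-\ell(1.92)>1.88$.

**3.** Suppose that both areas are less than $\sqrt3$. The two faces are allowed to coincide. Unfold them in the plane on opposite sides of the long edge $v_1v_4$, as $v_1v_2v_3v_4$ and $v_4v_5v_6v_1$.

Consider the first. If one of its other sides were at least $1.6$, Lemma 2 would give
$$Q_1\ge\pi-\tfrac12\bigl(\ell(1.92)+\ell(1.6)+2\ell(1)\bigr)>1.734>\sqrt3.$$
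So its other sides are less than $1.6$, and $-0.44<W_1<4.56$. By (4),
$$4|d_1|^2|d_2|^2=16Q_1^2+W_1^2<68.8.$$
Hence $|d_1||d_2|<4.15$, and $|d_1|,|d_2|<2.08$. The left side is at least $64$, so $W_1^2>16$ and therefore $W_1>0$. Thus $\theta_1<90^\circ$. By part 1, $\sin\theta_1>3.38/4.15$, so $\theta_1>40^\circ$. Since $2.08^2<1+1.92^2$, the angles of this quadrilateral at $v_1$ and $v_4$ are acute.

The same conclusions hold for the second quadrilateral. Their union is therefore a convex hexagon. Its short diagonals map to saddle connections with endpoints of the same colour, so they have length at least $2$. Lemma 5 applies and contradicts $Q_1,Q_4<\sqrt3=2\sin(\pi/3)$. ∎

## 5. The other faces, and the proof of Theorem C

**Proposition 7.** *If $F$ is not a quadrilateral face, then either $E(F)>0$ or $F$ is a copy of $H$.*

*Proof.* Suppose first that $F$ is not a disc, or that $n\ge10$. Then $\Theta_F\ge4\pi n/5$ by (1). We have $4\pi\mu/5>2.287$. So (3) and the bound $S\le T_2(\alpha)$ give
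$$4E(F)\ge0.34\,\bigl(\Theta_F-\tfrac{4\pi n}5\bigr)+0.004\,n>0.$$

It remains to treat discs with $n=6$ or $n=8$. Assume $E(F)\le0$. In these two cases respectively,
$$4\pi\mu-6\,T_1(2\pi/3)>-0.37,\qquad 6\pi\mu-8\,T_1(3\pi/4)>-0.39.$$
By (3), no corner can satisfy $S\le T_1(\alpha)-0.4$. By Lemma 3, **$F$ is convex and $2\le|d_j|<5/2$ for all $j$.**

### Octagons

If $F$ had two long sides, then $\sum S\le2(6\ell(1)+0.132)<15.1<6\pi\mu$, contradicting (3). So it has at most one.

Let $P$ and $P'$ be the quadrilaterals spanned by the black and by the white vertices. Each is obtained from $F$ by removing four ears. By Lemma 4(2), the eight ears have total area at least $\frac12\sum(\pi-\alpha)=\pi$. Hence
$$2\,\mathrm{area}(F)\ge\mathrm{area}(P)+\mathrm{area}(P')+\pi.$$

A diagonal of $P$ and a diagonal of $P'$ are always the two diagonals of some quadrilateral $v_iv_{i+1}v_{i+4}v_{i+5}$. The sides of this quadrilateral are alternately at least $1$ and at least $2$. One of its angles is at least $\pi/2$, so one of its diagonals is at least $\sqrt5$. Consequently one of $P,P'$, say $P'$, has both diagonals at least $\sqrt5$. Both diagonals of $P$ are at least $2$.

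Now consider a convex quadrilateral with sides in $[2,\frac52]$ and shorter diagonal $d\ge m$, where $m\in\{2,\sqrt5\}$. We claim that its area is at least $m\sqrt{4-m^2/4}$.

* If $d\le3$, cut along this diagonal. The angles adjacent to it are acute, and they remain acute as the other sides of the two triangles are shortened to $2$. This shortening therefore decreases area. So the area is at least $d\sqrt{4-d^2/4}\ge m\sqrt{4-m^2/4}$.
* If $d>3$, then (4) gives $16\,\mathrm{area}^2\ge4\cdot81-4.5^2$, so the area exceeds $4$.

It follows that
$$\mathrm{area}(F)\ge\tfrac12\bigl(2\sqrt3+\tfrac12\sqrt{55}+\pi\bigr)>5.156>\tfrac32A+\delta .$$
This contradicts $E(F)\le0$.

### Hexagons

*Step 1: $F$ has no long side.* Suppose that $b$ is a long side. Let $a,a'$ be the adjacent sides and $\alpha,\alpha'$ the angles at its ends. Put $\varepsilon=\pi-\alpha-\alpha'<\pi/3$. We claim that
$$a+a'-2\ge0.71\,\varepsilon.\tag{6}$$
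We may assume $\varepsilon>0$. Put $u=2\sin(\varepsilon/2)\in(0,1)$ and $\eta=(\alpha-\alpha')/2$, so that $|\eta|<\pi/6$. On each adjacent side, mark the point at distance $1$ from the end of $b$. The distance $D$ between the marked points satisfies
$$D^2=b^2-2bu\cos\eta+u^2\le4-2\sqrt3\,u+u^2\le(2-\tfrac34u)^2.$$
The far ends of the two adjacent sides are joined by a diagonal, so $2\le D+(a-1)+(a'-1)$. Since $u\ge3\varepsilon/\pi$, this proves (6).

The other four angles sum to $3\pi+\varepsilon$. Apply $S\le T_1(\alpha)$ at those corners, and apply (2) and (6) at the ends of $b$. With $\varepsilon_+=\max(\varepsilon,0)$,
$$\sum S\le4T_1(\tfrac{3\pi}4)+2\ell(1)+0.132+(0.861-1.16\cdot0.71)\,\varepsilon_+<11.41.$$
As $4\pi\mu>11.43$, this contradicts (3). So there is no long side, and $E(F)\le0$ means that $\mathrm{area}(F)\le A$.

*Step 2: choice of a main diagonal.* Call $j\in\mathbb Z/6$ *good* if
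$$|d_{j+1}-d_j|=|e_{j+2}-e_j|\ge\sqrt3.$$
Let $\tau_j$ be the turning angle from $e_j$ to $e_{j+2}$. By Lemma 1, $\tau_j<4\pi/3$. If $\tau_j\ge2\pi/3$, then
$$|e_{j+2}-e_j|^2\ge|e_j|^2+|e_{j+2}|^2+|e_j||e_{j+2}|\ge3,\tag{7}$$
with equality throughout only if $\tau_j=2\pi/3$ and $|e_j|=|e_{j+2}|=1$. Since $\tau_j+\tau_{j+2}+\tau_{j+4}=2\pi$, there is a good index of each parity.

Put $\varphi=\arccos\frac58$. If $\theta_j\ge\varphi$, then $|d_{j+1}-d_j|^2\ge8(1-\cos\varphi)=3$, so $j$ is good. Also $4\sin(\xi_j/2)\le|d_{j+2}|<5/2$, so $\xi_j<\pi-2\varphi$. By (5), $\theta_j+\theta_{j+1}>2\varphi$. So of any two consecutive indices, at least one is good.

Three pairwise non-consecutive elements of $\mathbb Z/6$ have the same parity. Hence at most two indices fail to be good, and some pair $j,j+3$ is good. Relabel so that $1$ and $4$ are good.

*Step 3: the area.* Let $j\in\{1,4\}$. Then
$$\cos\theta_j\le\frac{|d_j|^2+|d_{j+1}|^2-3}{2|d_j||d_{j+1}|}\le0.76,$$
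so $\theta_j>40^\circ$.

If $\theta_j\ge90^\circ$, we use $W_j\ge4+1-2(1.92)^2$. It gives $|\cos\theta_j|<0.3$, and so $Q_j>1.9$.

If $\theta_j\le90^\circ$, consider the triangle spanned by the vectors $d_j$ and $d_{j+1}$. It has area $Q_j$ and sides at least $2,2,\sqrt3$. It has no obtuse angle, because $(5/2)^2<4+3$. The squared side lengths of non-obtuse triangles form a convex set. By Heron's formula, area is nondecreasing in each variable on this set. So $Q_j$ is at least the area $2\sin\varphi$ of the triangle with sides $2,2,\sqrt3$.

In both cases $Q_j\ge2\sin\varphi=\sqrt{39}/4$. A direct computation gives
$$A=2\sin\varphi+2\sin(2\pi/3-\varphi).$$
Since $Q_1+Q_4=\mathrm{area}(F)\le A$, we get $Q_1,Q_4\le2\sin(2\pi/3-\varphi)<1.87$. Hence $\theta_1,\theta_4<90^\circ$, and Lemma 5 applies.

Put $\hat\theta=\arcsin(Q_1/2)$, which lies in $[\varphi,\,2\pi/3-\varphi]$. By Lemma 5 and strict concavity of the sine,
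$$\mathrm{area}(F)\ge2\sin\hat\theta+2\sin(2\pi/3-\hat\theta)\ge A.$$
So equality holds throughout. Thus all $|d_j|=2$, and $\theta_1=\hat\theta$ is $\varphi$ or $2\pi/3-\varphi$.

*Step 4: $F$ is a copy of $H$.* By (5), the angles $\theta_j$ alternate between $\varphi$ and $2\pi/3-\varphi$. Relabel so that $\theta_j=\varphi$ for odd $j$. Then $|e_{j+2}-e_j|=\sqrt3$ for odd $j$, so $\tau_j\le2\pi/3$ by (7). These three turning angles sum to $2\pi$. Hence they all equal $2\pi/3$, and $|e_1|=|e_3|=|e_5|=1$.

Rotation by $2\pi/3$ takes $d_j$ to $d_{j+2}$ for all $j$, and $e_j$ to $e_{j+2}$ for odd $j$. It therefore also permutes $e_2,e_4,e_6$. So the six ears are congruent, with sides $1,|e_2|,2$. All angles of $F$ are then $2\pi/3$, and $|e_2|=\rho$. ∎

**Proof of Theorem C.** Give each face the charge $\mathrm{area}(F)-\lambda\Theta_F$. The total charge is $\mathrm{area}(X)-\lambda\Theta$.

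Call a quadrilateral face *poor* if its charge is at most $0$. By Proposition 6(1) and (2), a poor face has exactly one long side. Transfer $\delta$ to it from the face across that side. Each face pays at most $\delta$ for each of its long sides. After the transfers:

* A poor face has paid nothing, by Proposition 6(3). Its charge is positive by Proposition 6(1).
* Any other quadrilateral face has positive charge. This is clear if it has paid nothing. Otherwise use Proposition 6(3) if it has one long side, and Proposition 6(2) if it has more.
* Every remaining face has charge at least $E(F)$. By Proposition 7 this is positive unless $F$ is a copy of $H$, in which case the charge is $0$.

So the total charge is nonnegative. It vanishes exactly when every face is a copy of $H$. ∎

## 6. Proof of Theorem B

Scale so that $\mathrm{sys}_\omega(X)=2$, and let $V$ be the set of zeros. We must show that $\mathrm{area}(X)\ge gA$.

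We use two standard facts. A closed geodesic is shortest in its free homotopy class. Every nontrivial class contains a closed geodesic that is a chain of saddle connections [JP, §2].

A saddle connection from a zero to itself has nonzero period, so its length is at least $2$. If there is only one zero, then $\Gamma$ has no edges, and Lemma 2 gives $\mathrm{area}(X)\ge\pi(2g-1)>gA$.

Now suppose that there are two zeros $p,q$, and give them different colours. Their total angle is $\Theta=4\pi g$, so $\lambda\Theta=gA$. For a saddle connection $e$ between them, let $z(e)$ be its period when oriented from $p$ to $q$. On any such surface with $\mathrm{sys}_\omega\ge2$,
$$z(e)\ne z(e')\quad\Longrightarrow\quad|z(e)|+|z(e')|\ge2.\tag{8}$$

If all saddle connections between $p$ and $q$ have length at least $1$, then $(X,V)$ is admissible. Theorem C gives the inequality, and shows that equality forces the stated tiling. The next proposition covers the remaining case.

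**Proposition 8.** *If some saddle connection $\sigma$ between $p$ and $q$ has length $s<1$, then $\mathrm{area}(X)>gA$.*

*Proof.* Rotate so that $z(\sigma)=s$. The rightward horizontal rays from $q$ divide a neighbourhood of $q$ into sectors of angle $2\pi$. None of these rays meets a zero within distance $1$, by (8) and the bound on closed saddle connections.

For $0<t\le1-s$, slit $X$ along the initial segments of length $t$ of these rays. In each sector, glue the two bounding banks to each other. The point $q$ splits into regular points, and the tips of the slits merge into one zero of the same order, which we again call $q$.

This is the rel deformation; see [BSW]. It gives a continuous path $X_t$ in the stratum, with $X_0=X$. The area and the periods of closed curves are constant along the path, while periods of paths from $p$ to $q$ increase by $t$. The segment $\sigma$ extends to a saddle connection $\sigma_t$ with $z(\sigma_t)=s+t$.

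*Claim: $\mathrm{sys}_\omega(X_t)\ge2$ for all $t\in[0,1-s]$.*

Nearby surfaces on the path are related by piecewise affine homeomorphisms whose bi-Lipschitz constants tend to $1$. So $\mathrm{sys}_\omega(X_t)$ is continuous in $t$. It suffices to show that if $\mathrm{sys}_\omega(X_t)=2$ and $s+t<1$, then $\mathrm{sys}_\omega(X_{t+u})\ge2$ for all small $u>0$.

Only finitely many free homotopy classes have length at most $3$ on $X_t$. So we need only consider a class $\gamma$ with nonzero period and length exactly $2$. If $|\int_\gamma\omega|=2$, its length is at least $2$ along the whole path.

Suppose instead that $|\int_\gamma\omega|<2$, and represent $\gamma$ by a geodesic chain of saddle connections. The chain contains no closed saddle connection, since that would be all of $\gamma$ and the period would have modulus $2$. As the period is nonzero, the chain contains $e,e'$ with $z(e)\ne z(e')$. By (8), these two make up the whole chain.

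One of them, say $e$, has $z(e)=s+t$. Otherwise (8), applied with $\sigma_t$, would make both longer than $1$. None of the angles between $e$ and $e'$ at $p$ or $q$ equals $\pi$, since then $\gamma$ would have constant direction and period of modulus $2$. So all these angles exceed $\pi$, and the chain remains a closed geodesic on $X_{t+u}$ for small $u$. Its length there is
$$(s+t+u)+|z(e')+u|\ge s+t+|z(e')|=2.$$
This proves the claim.

Let $Y=X_{1-s}$. On $Y$ we have $z(\sigma_{1-s})=1$, so by (8) every saddle connection between $p$ and $q$ has length at least $1$. Thus $Y$ is admissible, and
$$\mathrm{area}(X)=\mathrm{area}(Y)\ge gA.$$

Suppose that equality holds. By Theorem C, $\sigma_{1-s}$ is a unit side of a copy of $H$ in $Y$. The rotation of order three of $H$ preserves colours, so another unit side has period $\zeta=e^{2\pi i/3}$. For small $u>0$, both sides persist as saddle connections on $X_{1-s-u}$. They have different periods, and their total length is
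$$1-u+|\zeta-u|=1-u+\sqrt{1+u+u^2}<2.$$
This contradicts the claim and (8). ∎

It remains to verify the statements about examples.

**Tiled surfaces attain equality.** Suppose that $X$ is tiled as in Theorem B(1). Counting angles shows that there are $g$ tiles, so the area is $gA$.

A saddle connection contained in a tile is either a side, of length $1$ or $\rho$, or a diagonal, of length at least $2$. Any other saddle connection crosses a side. Its first and last pieces each join a vertex of a tile to a side not containing that vertex. Each such piece has length at least $1$, so the total length is at least $2$.

Thus $X$ is admissible. Every closed chain of saddle connections then has length at least $2$, so $\mathrm{sys}\ge2$. A short diagonal of a tile is a closed curve of length $2$ with nonzero period. Hence $\mathrm{sys}=\mathrm{sys}_h=\mathrm{sys}_\omega=2$. This completes part 1.

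**Existence and uniqueness.** Each tile has three corners at each zero. So both cone angles are $2\pi g$, and $X\in\mathcal H(g-1,g-1)$.

Adjacent tiles differ by the half-turn about the midpoint of their common side, and $H$ is not centrally symmetric. After a rotation, the tiles therefore fall into two classes, the translates of $H$ and the translates of $-H$. Each side of a tile in one class is glued to the corresponding side of a tile in the other. The two classes have the same size, so $g$ is even. For $g=2$ the gluing is forced, and it gives $X_H$.

For any even $g$, slit $g/2$ copies of $X_H$ along the same edge and glue them cyclically. The result has two zeros of angle $2\pi g$ and is tiled as required. This proves part 2.

**Odd genus.** Take an extremal surface of genus $g-1$ and slit it along a unit edge, which we may assume horizontal. Glue it crosswise to the torus $\mathbb C/(3\mathbb Z+2i\mathbb Z)$ slit along $[0,1]$. The result lies in $\mathcal H(g-1,g-1)$ and has area $(g-1)A+6$.

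A saddle connection that enters the open slit torus has length at least $2$, because distinct lattice translates of the slit are at distance at least $2$. Every other saddle connection comes from the original surface. So the new surface is admissible, and its systole is at least $2$. This proves part 3, and completes the proofs of Theorems B and A. ∎
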